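\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{satz}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Gl{{\rm Gl}}
\newcommand\Sl{{\rm Sl}}
\newcommand\SO{{\rm SO}}
\newcommand\OO{{\rm O}}
\newcommand\KK{\mathcal K}
\newcommand\cO{\mathcal O}
\newcommand\cD{\mathcal D}
\newcommand\cN{\mathcal N}
\newcommand\fI{\mathfrak I}
\newcommand\Ind{\mathfrak{Ind}}
\newcommand\bi{\mathbf i}
\newcommand\be{\mathbf e}
\newcommand\ba{\mathbf a}
\newcommand\bk{\mathbf k}
\newcommand\bJ{\mathbf J}
\newcommand\eps{\varepsilon}
\DeclareMathOperator*{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}

\title{Denominators of Intertwining Operators between\\ Harish-Chandra Modules over $\Z[\frac12]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
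\maketitle
\tableofcontents

\section{Introduction}

In \cite{Ha} Harder constructs models over $\Z[\frac12]$ for certain induced Harish-Chandra modules of $\Gl_N(\R)$. His main theorem (\cite{Ha}, Theorem 4.1) concerns the standard intertwining operator $T(z)$ between two of them, induced from associate maximal parabolic subgroups whose unipotent radicals have dimension $d_U$. It says that $T_0=\pi^{-d_U/2}T(0)$ is an isomorphism over $\Q$. The modules are integral, but the conclusion is only rational. In this note we find the denominators.

One would like $T_0$ to be, up to a scalar, an isomorphism over $\Z[\frac12]$. This fails at every odd prime, and we can say by how much. Let $D_\ell$ be the denominator of $T_0$ on the $\OO(N)$-types whose highest weight has first coordinate at most $\ell$. Let $L(m)$ be the least common multiple of the odd numbers up to $m$. For all $\ell$ outside an explicit set of density zero we prove
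$$
D_\ell=\prod_{(i,j)\in S}L(\ell-k_{ij}+x_i-x_j)
$$
(Theorem \ref{main}). Here $S$ is a set of $d_U/2$ roots, the $x_i$ are the coordinates of the infinitesimal character, and the $k_{ij}$ are lowest weights of the inducing discrete series. For every $\ell$ we get explicit upper and lower bounds, and these agree if $N=3$. They imply $\log D_\ell\sim\frac{d_U}{2}\ell$. They also show that in Harder's theorem $\Q$ cannot be replaced by a smaller ring containing $\frac12$. For $N>3$ and the exceptional $\ell$ we do not determine the exact value of $D_\ell$.

In the last section we treat any simply connected Chevalley scheme, any parabolic subgroup, and any inducing module which is a submodule, defined over a number field, of a principal series with rational parameter. We determine the exact $p$-adic order of growth of the operator for all odd $p$ prime to the denominator of the parameter (Theorem \ref{general}). For an integral parameter at which the operator is holomorphic the answer is simple: the operator is $\pi^a$ times an algebraic one, and the $p$-part of the denominator of the latter grows like $\ell^{\,d_U-a}$.

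The later work on Harder's theorem known to us deals with the scalar by which the operator acts on a one dimensional space of relative Lie algebra cohomology. This was studied by Harder and Zagier \cite{HZ} for $N=3$, by Weselmann (\cite{HR}, Chap.~9) for $\Gl_N(\R)$, by Raghuram \cite{Ra} for $\Gl_N(\C)$, and by Raghuram and Zou \cite{RZ} for complex reductive groups. That scalar depends on one $K$-type. The integrality question in \cite{Ha}, 4.6 is about this scalar, and our result is not in conflict with a positive answer to it. Rational and integral models of the modules themselves have been constructed in great generality by Januszewski and Hayashi (\cite{Ja}, \cite{Hay}, \cite{HJ}). That the matrix coefficients of normalized intertwining operators are rational functions of the parameter is a theorem of Arthur \cite{Ar}. We know of no earlier determination of the denominators on the whole module.

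Like Harder we factor the operator. For $\Gl_N$ we use factors coming from $\Gl_3$ instead of $\Gl_2$; these have no poles at the point of evaluation, and a residue computation gives their denominators. The main difficulty is to show that the denominators of the factors do not cancel. For this we let the operator act on a tensor power of an exterior algebra and use a highest weight argument. Both devices are borrowed from the theory of $R$-matrices and Howe duality (compare \cite{KN}). The valuations of hypergeometric terms in the last section are counted as in Dwork \cite{Dw} and Christol \cite{Ch}.

\section{Induced modules over $\Z[\frac12]$}

\subsection{The setting}

We put $R=\Z[\frac12]$ and $\bi=\sqrt{-1}$. Let $G/\Z$ be $\Gl_N$ or a simply connected Chevalley scheme. We fix a split maximal torus $H$, opposite Borel subgroups $HU$ and $H\bar U$, and an \'epinglage. Let $\Theta$ be the Cartan involution of \cite{Ha}, 2.1, which is $g\mapsto{}^tg^{-1}$ for $\Gl_N$. Let $\KK=G^\Theta/R$, let $K=\KK(\R)$, and let $A$ be the affine algebra of $\KK$. For a ring $R\subset\cO\subset\C$ we view $A_\cO=A\otimes\cO$ as a ring of functions on $K$. For a simple root $\alpha$ we denote by $\gamma_\alpha$ the fundamental weight and by $\kappa_\alpha(\theta)\in K$ the image of
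$\left(\begin{smallmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{smallmatrix}\right)$.
For a weight $x$ and a root $\beta$ we write $x_\beta=\langle x,\beta^\vee\rangle$.

A function $f\in A_\C$ has \emph{level} $\le\ell$ if for all simple $\alpha$ and all $g,g'\in K$ the function $f(g\kappa_\alpha(\theta)g')$ is a trigonometric polynomial of degree $\le\ell$. Left and right translations preserve this condition, and the level of a product is at most the sum of the levels. For $K=\OO(N)$, $N\ge3$, it singles out the $K$-types whose highest weight has first coordinate $\le\ell$. We indicate it by a superscript $\le\ell$.

For $x\in X^*(H)\otimes\C$ and $\eps\in X^*(H)$ let $I(x,\eps)$ be the module of $K$-finite functions on $G(\R)$ with
$$
f(uhg)={\rm sgn}(\eps(h))\,|h|^{x+\rho}f(g),\qquad u\in U(\R),\ h\in H(\R).
$$
By restriction to $K$ it is a subspace of $A_\C$ which depends only on $\eps$ modulo $2$.

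Let $P=MU_P$ be a standard parabolic subgroup, $d_U=\dim U_P$ and $K^M=K\cap M(\R)$. Let $V$ be a submodule of the principal series of $M(\R)$ with parameter $(x,\eps)$. Then $\Ind_P^GV$ consists of those $f\in I(x,\eps)$ for which all the functions $h\mapsto f(hg)$ on $K^M$, with $g\in K$, lie in $V$. Its \emph{integral structure} over $\cO$ is its intersection with $A_\cO$. Since $A$ is flat, this is the module obtained by the induction of \cite{Ha}, 4.1 from the integral functions in $V$.

\subsection{The intertwining integral}

Let $\gamma$ be the sum of the $\gamma_\alpha$ over the simple roots outside $M$. Let $w_P$ be the Weyl group element whose inverse makes exactly the roots of $U_P$ negative among the positive roots. We choose a reduced expression $w_P=s_{\alpha_1}\cdots s_{\alpha_{d_U}}$ and put
$$
\dot w=\kappa_{\alpha_1}(\tfrac\pi2)\cdots\kappa_{\alpha_{d_U}}(\tfrac\pi2)\in\KK(R),\qquad
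\beta_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j .
$$
The $\beta_j$ are the roots of $U_P$. If $f_z\in I(x+z\gamma,\eps)$ is the function with restriction $f$ to $K$, the standard operator is
$$
T(z)f(g)=\int_{\bar U_P(\R)}f_z(\bar u\dot wg)\,d\bar u ,
$$
with the measure given by the \'epinglage. It converges for $\Re z\gg0$ and continues meromorphically. Another choice of $\dot w$ in $\KK(R)$ changes only a sign. By the usual product formula (\cite{Kn}, Chap.~VII) we have
\begin{align}\label{factor}
T(z)=T_{\alpha_{d_U}}(s_{d_U})\circ\dots\circ T_{\alpha_1}(s_1),\qquad s_j=(x+z\gamma)_{\beta_j},
\end{align}
where, after substituting $\cot\theta$ for the coordinate on the root group,
$$
T_\alpha(s)f(g)=\int_0^\pi f(\kappa_\alpha(\theta)g)\sin^{s-1}\theta\,d\theta\qquad(g\in K).
$$
All these operators preserve the level.

\section{Computations in small rank}

\subsection{The group $\Sl_2$}

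We put
$$
c(s)=\int_0^\pi\sin^{s-1}\theta\,d\theta=\frac{\Gamma(\frac12)\Gamma(\frac s2)}{\Gamma(\frac{s+1}2)},
\qquad\text{so that}\qquad c(s+2)=\frac{s}{s+1}\,c(s).
$$

\begin{prop}\label{rankone}
Let $f\in I(x,\eps)\cap A_\cO^{\le\ell}$. There are $f_j\in A_\cO^{\le\ell}$ such that
$$
T_\alpha(s)f=\sum_{0\le j\le\ell,\ j\equiv\eps_\alpha\ (2)}c(s+j)f_j .
$$
\end{prop}

\begin{proof}
The functions $\sin^j\theta$ and $\cos\theta\sin^j\theta$ form an $R$-basis of the affine algebra of $\SO(2)$, compatible with the degree. We expand $f(\kappa_\alpha(\theta)g)$ in this basis. The coefficients lie in $A_\cO$ and are linear combinations of left translates of $f$. The terms containing $\cos\theta$ have integral zero. The parity condition comes from $\kappa_\alpha(\pi)=\alpha^\vee(-1)$.
\end{proof}

We also recall the classical formula, valid on the same space of functions,
\begin{align}\label{planch}
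T_\alpha(-s)T_\alpha(s)=\pm\frac{2\pi}{s}\cot\frac{\pi(s+\eps_\alpha)}2 .
\end{align}
The scalar is $c(s)c(-s)$ or $-c(1+s)c(1-s)$, according to the parity of $\eps_\alpha$.

\subsection{The group $\Gl_3$}

For the rest of this section and the next one $G=\Gl_N$. A function has \emph{weight} $m$ for $\alpha$ if $f(\kappa_\alpha(\theta)g)=e^{\bi m\theta}f(g)$. The ring $A_{R[\bi]}$ is graded by these weights. By (\ref{factor}), the integral in the next proposition is the operator which interchanges a discrete series of $\Gl_2$ with an adjacent character.

\begin{prop}\label{gl3}
Let $\alpha,\alpha'$ be adjacent simple roots and $2\le k\le\ell$. Let $f\in A^{\le\ell}$, and assume that its weights $m$ for $\alpha$ satisfy $|m|\ge k$ and $m\equiv k\bmod 2$. Then there are $f_0,\dots,f_{\ell-k}\in A$ such that for $\Re s\gg0$ and $g\in K$
$$
\int_0^\pi\!\!\int_0^\pi f(\kappa_{\alpha'}(\theta)\kappa_\alpha(\psi)g)\sin^{s-k}\theta\,\sin^{s-1}\psi\,d\theta\,d\psi
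=2\pi\sum_{j=0}^{\ell-k}\frac{f_j(g)}{s+j}.
$$
\end{prop}

\begin{proof}
The two circles lie in a subgroup $\SO(3)$, and conjugation by the antidiagonal matrix with entries $1,-1,1$ interchanges them. So we may assume that $\kappa_\alpha$ rotates the first two coordinates. Let $r_1,r_2,r_3$ be the rows of a matrix in $\SO(3)$. For $\kappa_{\alpha'}(\theta)\kappa_\alpha(\psi)$ we have
$$
r_3=(t,v,u)=(\sin\theta\sin\psi,\ \sin\theta\cos\psi,\ \cos\theta).
$$
We put $\zeta=u+\bi v$ and $E_\pm=\zeta^2-(1\pm t)^2$. Since $u-\bi v=(1-t^2)/\zeta$, the entries of $r_3$ lie in $\mathcal R=R[\bi][t,\zeta,\zeta^{-1}]$. Direct computation gives
\begin{align}\label{rows}
\begin{split}
\sin^2\theta&=-\frac{E_+E_-}{4\zeta^2},\\
\sin\theta\cdot(r_1+\bi r_2)&=\bigl(v+\bi ut,\ -t+\bi uv,\ -\bi(1-u^2)\bigr)\\
&=\frac{E_+}{4\zeta^2}\bigl(-2\bi(1-t)\zeta,\ \zeta^2+(1-t)^2,\ \bi E_-\bigr).
\end{split}
\end{align}
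The point $r_3$ runs over the hemisphere $t>0$, whose area element is $\sin\theta\,d\theta\,d\psi=dt\,d\arg\zeta$. Hence our integral is
$$
2\pi\int_0^1\Pi(t,g)\,t^{s-1}dt,
$$
where $\Pi(t,g)$ is the mean value of $F=f(\kappa_{\alpha'}(\theta)\kappa_\alpha(\psi)g)/\sin^k\theta$ on the circle $|\zeta|^2=1-t^2$. We have to show that $\Pi\in A[t]$ and $\deg\Pi\le\ell-k$. The components of $f$ of weights $m$ and $-m$ are complex conjugate. It is therefore enough to prove the same assertion over $R[\bi]$ for a function $f$ of a single weight $m\ge k$.

The affine algebra of $\SO(3)$ over $R[\bi]$ is generated by the entries of $r_1\pm\bi r_2$, of weight $\pm1$, and those of $r_3$, of weight $0$. The product of an entry of $r_1+\bi r_2$ and an entry of $r_1-\bi r_2$ is a polynomial in $r_3$, by orthogonality and $r_1\times r_2=r_3$. So a function of weight $m$ on $\SO(3)$ is a form of degree $m$ in $r_1+\bi r_2$ whose coefficients are polynomials in $r_3$. The comultiplication and (\ref{rows}) now give
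$$
F\in E_+^{(m-k)/2}E_-^{-(m+k)/2}\,\mathcal R\otimes_R A .
$$
Because $m\ge k$, the only possible finite poles are $\zeta=0$ and $\zeta=\pm(1-t)$. For $0<t<1$ they lie inside our circle. Therefore $\Pi$ is the constant term of the expansion of $F$ at $\zeta=\infty$. Since $E_-$ is monic in $\zeta$, we get $\Pi\in A_{R[\bi]}[t]$.

For large real $t$ this constant term is the mean value of $F$ on $|\zeta|=2t$. The formulas above remain valid for complex $\theta,\psi$. On this circle $u$ and $v$ are $O(t)$ and $|\sin\theta|$ has exact order $t$, so $\sin\psi$ and $\cos\psi$ are bounded. As $f$ has degree $\le\ell$ in $\theta$, we find $F=O(t^{\ell-k})$. This bounds the degree of $\Pi$.
\end{proof}

\subsection{Blocks and diagonal coefficients}\label{blocks}

We divide the $N$ coordinates into consecutive \emph{blocks} of size one or two, and take $x\in\Z^N$. On a block $b$ of size two we require that the coordinates of $x$ are $x_b^+>x_b^-$, in this order, and that the two coordinates of $\eps$ have sum congruent to
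$$
k_b=x_b^+-x_b^-+1
$$
modulo $2$. Then the principal series of $\Gl_2(\R)$ contains the discrete series $\cD_b$, spanned by the weights $|m|\ge k_b$, $m\equiv k_b$ (\cite{Ha}, 3.2). For a block of size one we let $x_b^+=x_b^-$ be its coordinate, $k_b=1$, and $\cD_b$ the character of $\R^\times$ given by $x$ and $\eps$.

Every ordering of the blocks defines a parabolic subgroup with the same block diagonal Levi subgroup. The modules induced from $\bigotimes\cD_b$ are all realized on the same space of functions on $K$. It consists of the functions which transform on the left by $\eps$ under the group $H[2]$ of diagonal sign matrices, and whose weights for each block $b$ of size two satisfy $|m|\ge k_b$. If $b$ immediately precedes $b'$, we have the intertwining operator
$$
J_{b,b'}f(g)=\int f(\bar ug)\,d\bar u
$$
to the module for the ordering in which $b$ and $b'$ are interchanged. The integral is over the lower block unipotent matrices of the pair $(b,b')$. To make it converge we add $z$, with $\Re z\gg0$, to the coordinates of $b$.

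We describe $J_{b,b'}$ by a matrix. The group $K$ acts from the right on
$$
W=(\Lambda^\bullet\C^N)^{\otimes\ell}
$$
and preserves the standard Hermitian form. We call the $\ell$ tensor factors \emph{layers}. The exterior algebra of a block with coordinate vectors $\be_1,\be_2$ has the basis $1$ (\emph{empty}), $\be_1\wedge\be_2$ (\emph{full}) and $\be_\pm=\be_1\pm\bi\be_2$. These have weights $0,0,\pm1$. A block of size one is empty or full. A \emph{state} of a block is a choice of such a basis vector in each layer. The states of all blocks define a \emph{monomial}. The monomials form an orthogonal basis of $W$, and their squared lengths are powers of $2$.

A state of a block $b$ of size two is \emph{admissible} if its total weight $m$ satisfies $m\ge k_b$ and $m\equiv k_b\bmod2$. A state of a block of size one is admissible if the number of full layers has the parity given by $\eps$. Let $W^+$ be the span of the monomials with admissible states. For $\xi\in W^+$ and $\eta\in W$ put
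$$
f_{\xi,\eta}(g)=2^{-\#\text{blocks}}\sum_{h\in H[2]}\eps(h)\,(\xi hg,\eta).
$$
This function lies in the induced module and has level $\le\ell$. Its component with all weights positive is $(\xi g,\eta)$.

The operator $J_{b,b'}$ is left convolution with a measure on the orthogonal group of the two blocks, and it preserves our space of functions. Hence
$$
J_{b,b'}f_{\xi,\eta}=f_{\bJ_{b,b'}\xi,\eta}
$$
for an endomorphism $\bJ_{b,b'}$ of $W^+$. This endomorphism changes only the states of $b$ and $b'$, and \emph{in each layer it preserves the sum of their exterior degrees}. Its diagonal entries can be computed in the group formed by these two blocks alone.

\begin{prop}\label{diag}
Assume that $b,b'$ are not both of size one. Let $\xi\in W^+$ be a monomial in which each block $a\in\{b,b'\}$ of size two is $\be_+$ in exactly $k_a$ layers and is never $\be_-$. Let $o$ be the number of layers in which one of $b,b'$ is full and the other is empty. Let $\nu$ be the number of layers in which both are $\be_+$. Put $s=x_b^+-x_{b'}^-+z$. The diagonal entry of $\bJ_{b,b'}$ at $\xi$ is
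$$
\frac{2\pi}{s+o}\qquad\text{or}\qquad\frac{(2\pi)^2}{(s+o)(s+o+1-\nu)},
$$
according as the sizes of $b,b'$ add up to $3$ or to $4$.
\end{prop}

\begin{proof}
We may assume that $b,b'$ are the only blocks, so $N=3$ or $4$. Let $T_c$ be the product of the groups $\SO(2)$ of the blocks and $\chi$ its character on $\xi$. Put $f=f_{\xi,\xi}/(\xi,\xi)$ and, for $g\in G(\R)$, put $f^\chi(g)=\int_{T_c}f(hg)\chi(h)^{-1}dh$. As $T_c$ normalizes the domain of integration, the diagonal entry is $\int f^\chi(\bar u)\,d\bar u$.

With $C=(1+{}^tXX)^{-1/2}$ and $C'=(1+X\,{}^tX)^{-1/2}$ we have
$$
\bar u=\begin{pmatrix}1&0\\X&1\end{pmatrix}
=\begin{pmatrix}C&*\\0&C'^{-1}\end{pmatrix}g_X,\qquad
g_X=\begin{pmatrix}C&-C\,{}^tX\\C'X&C'\end{pmatrix}\in\SO(N).
$$
Put $t=\det C=\det C'$. Let $\tau$ be half the trace of whichever of $C,C'$ has size two; if both have size two, the traces agree.

The positive and the negative weights of $\cD_b$ span submodules for the identity component of $\Gl_2(\R)$. The diagonal matrix coefficient of the vector of weight $k_b$ at ${\rm diag}(e^r,e^{-r})$ is $(\cosh r)^{-k_b}$. Its value at $C$ is therefore $t^{x_b^++z+1/2}\tau^{-k_b}$. Likewise a block $b'$ of size two contributes $t^{-x_{b'}^-+1/2}\tau^{-k_{b'}}$ at $C'^{-1}$. A block of size one contributes $t^{x_b^++z}$ or $t^{-x_{b'}^-}$, and the modular character contributes $t^{N/2}$. The value $f^\chi(\bar u)$ is the product of these factors and of $(\xi g_X,\xi)/(\xi,\xi)$.

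The last quotient is a product over the layers. A layer in which both blocks are empty, or both are full, gives $1$. A layer in which one is full and one is empty gives $t$. A layer with exactly one $\be_+$ gives $\tau$; this is clear if the other block is empty, and follows with the Hodge star if it is full. Let $a$ be the factor of a layer in which both are $\be_+$. Then
$$
f^\chi(\bar u)=t^{\,s+o+N-1}(a/\tau^2)^\nu .
$$
If $N=3$, then $\nu=0$ and $dX$ pushes forward to $2\pi t^{-3}dt$ on $(0,1)$. This gives the first formula.

If $N=4$, we conjugate by $T_c$ to get $X={\rm diag}(\lambda_1,\lambda_2)$ with $\lambda_j=\tan\phi_j$ and $|\phi_2|\le\phi_1<\frac\pi2$. The measure $dX$ becomes $2\pi^2(\lambda_1^2-\lambda_2^2)\,d\lambda_1d\lambda_2$. We find
$$
a=\tfrac14\bigl((\cos\phi_1+\cos\phi_2)^2+(\sin\phi_1+\sin\phi_2)^2\bigr)=\cos^2\tfrac{\phi_1-\phi_2}2 .
$$
With $a'=\cos^2\frac{\phi_1+\phi_2}2$ we have $\tau^2=aa'$ and $t=a+a'-1$. The measure is $4\pi^2t^{-4}da\,da'$ on the triangle $a,a'<1<a+a'$. So the integral is
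$$
4\pi^2\int_0^1a'^{-\nu}\int_0^{a'}t^{s+o-1}dt\,da'=\frac{4\pi^2}{(s+o)(s+o+1-\nu)}.\qedhere
$$
\end{proof}

\section{The integral operator for $\Gl_N$}

\subsection{Nested blocks}

Let $P$ have Levi subgroup $M=\Gl_n\times\Gl_{n'}$, so that $d_U=nn'$. Each of the two factors is divided into blocks as in \ref{blocks}, and $V$ is the module of $M$ induced from $\bigotimes\cD_b$. We put $\fI=\Ind_P^GV\cap A$, and we let $\fI'$ be the corresponding module with the two factors interchanged. Since these modules are cut out by conditions on the weights, they are $R$-forms of the complex induced modules. The operator $T(z)$ maps $\fI\otimes\C$ to $\fI'\otimes\C$. Our only assumption is
\begin{quote}
(N) \emph{For any two distinct blocks, one of the intervals $[x_b^-,x_b^+]$ lies in the interior of the other.}
\end{quote}
In particular at most one block has size one. We put
$$
S=\{(i,j)\mid i\le n<j,\ x_i>x_j\},\qquad k=\max_b k_b,
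$$
and we let $k_{ij}$ be the larger of the numbers $k_b$ of the two blocks containing $i$ and $j$. By (N) we have $\#S=d_U/2$, and $1\le|x_i-x_j|\le k_{ij}-2$ for $i\le n<j$.

The modules $\Ind_P^G\mathbb D_{\tilde\mu}$ and $\Ind_Q^G\mathbb D_{\tilde\mu'}$ of \cite{Ha}, 4.5 are of this form. Restriction from $\OO(N)$ to $\SO(N)$ identifies the lattices, and a twist by a power of $|\det|$ does not affect $T(z)$. Let us check (N). Up to a common shift and the order within each factor, the $x_i$ are the coordinates of $-w(\lambda+\rho)$. So they are distinct and $\#S=l(w)$. Self duality says that the blocks of one factor have a common midpoint, hence they are nested. For two blocks in different factors the differences $x_i-x_j$ are symmetric about the difference of the two midpoints. If the latter is $\ge0$, at least half of these differences are positive, and exactly half are positive if and only if the two blocks are nested. If it is $\le0$, the same holds with signs reversed. So Harder's condition $l(w)=d_U/2$ implies (N). His condition on the chamber will not be needed.

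\subsection{The denominators}

The module $\fI^{\le\ell}$ is zero for $\ell<k$. For $\ell\ge k$ and $(i,j)\in S$ we consider the interval of integers
$$
\cN_{ij}=\{x_i-x_j,\ x_i-x_j+1,\ \dots,\ x_i-x_j+\ell-k_{ij}\}.
$$
For an integer $q$ let $q_{ij}$ be the element of $\cN_{ij}$ nearest to $q$. Recall that $L(m)$ is the least common multiple of the odd numbers from $1$ to $m$. Divisibility is meant in $R$.

\begin{satz}\label{main}
Assume {\rm(N)}. Then $T(z)$ is holomorphic at $z=0$, and $T_0=\pi^{-d_U/2}T(0)$ is an isomorphism $\fI\otimes\Q\to\fI'\otimes\Q$. For $\ell\ge k$ there is an odd positive integer $D_\ell$ with
$$
\{a\in\Q\mid aT_0(\fI^{\le\ell})\subset\fI'\}=D_\ell R,
$$
and the following holds.

i) For every $\ell\ge k$
\begin{align}\label{bounds}
\lcm_{0\le q<\ell}\ \prod_{(i,j)\in S}q_{ij}\quad\Big|\quad D_\ell\quad\Big|\quad\prod_{(i,j)\in S}\lcm(\cN_{ij}).
\end{align}
For $N=3$ the two bounds coincide.

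ii) Let $\ell\ge k^2$, and assume that there is no power $p^r$ of an odd prime with $r\ge2$ and $\ell-k+1<p^r<\ell-1$. Then
$$
D_\ell=\prod_{(i,j)\in S}L(\ell-k_{ij}+x_i-x_j).
$$

iii) For every $\ell\ge k^2$ we have $L(\ell-k+1)^{d_U/2}\mid D_\ell\mid L(\ell-2)^{d_U/2}$.

iv) Let $p\ge k-1$ be an odd prime and $\ell\ge k$. Then $T_0$ is an isomorphism $\fI^{\le\ell}\otimes\Z_{(p)}\to\fI'^{\le\ell}\otimes\Z_{(p)}$ if and only if
$$
\ell<p+\min_{i\le n<j}\bigl(k_{ij}-|x_i-x_j|\bigr).
$$
\end{satz}

The first sentence is Harder's theorem. It comes out of the proof again and is not used as an input.

\begin{proof}
\emph{The upper bound.} We move the first block of the second factor past all blocks of the first factor, then the next block, and so on. This gives a reduced expression of $w_P$. Up to left translation by $\dot w$, the operator $T(z)$ is the product $J$ of the $J_{b,b'}$, with $b$ in the first factor and $b'$ in the second, taken in this order.

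Consider one pair $b,b'$. By (N) one of the two is the outer block, and it has size two. We embed the module of the inner block into its principal series, and interchange the outer block with the one or two inner coordinates, one at a time. Each such step preserves the condition on the weights of the outer block, because an intertwining integral is functorial in the inducing module. For the same reason the conditions on all blocks hold again when the interchange of $b$ and $b'$ is complete.

By (\ref{factor}) each step is the integral of Proposition \ref{gl3}. If $y$ is the inner coordinate, then $s=x_b^+-y+z$ when $b$ is outer, and $s=y-x_{b'}^-+z$ when $b'$ is outer. So the steps correspond bijectively to the pairs $(i,j)\in S$, with $s=x_i-x_j+z$ and lowest weight $k_{ij}$. Each step is holomorphic at $z=0$. After multiplication by $\lcm(\cN_{ij})/2\pi$ its value there maps integral functions of level $\le\ell$ to integral functions of level $\le\ell$. This proves holomorphy, rationality and the upper bound.

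Let $T'$ be the operator from $\fI'$ to $\fI$. By (\ref{factor}) and (\ref{planch}), $T'(-z)T(z)$ is a product of factors $\pm2\pi/(x_i-x_j+z)$ and of cotangents. On a block of size two the numbers $x_i+\eps_i$ have opposite parity, and one factor of $M$ has only blocks of size two. So the cotangents cancel in pairs, and
\begin{align}\label{inverse}
T_0'T_0=\pm\prod_{i\le n<j}\frac2{x_i-x_j}.
\end{align}
The same holds for $T_0T_0'$. Hence $T_0$ is an isomorphism over $\Q$.

\medskip
\emph{A test vector.} Fix $q$ with $0\le q\le\ell'$, where $\ell'=\ell-1$. We shall find a monomial $\xi$ at which the product $\bJ$ of the $\bJ_{b,b'}$ has the diagonal entry
\begin{align}\label{entry}
\prod_{(i,j)\in S}\frac{2\pi}{q_{ij}+z}.
\end{align}
For a block $b$ define $\sigma_b:\Z+\frac12\to\{0,\pm1\}$ by
$$
\sigma_b=0\ \text{ on }(x_b^-,x_b^+),\qquad
\sigma_b=1\ \text{ on }F_b=(x_b^+,x_b^-+\ell'),\qquad
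\sigma_b(u+\ell')=-\sigma_b(u).
$$
Choose an integer $x_0$ in the innermost interval. We index the layers by a symbol $*$ and by the $\ell'$ half integers $u\in(x_0,x_0+\ell')$. In layer $u$ a block $b$ of the first factor is empty, $\be_+$ or full according as $\sigma_b(u)$ is $-1$, $0$ or $1$. For a block $b'$ of the second factor we use $\sigma_{b'}(u-q)$ in the same way. In layer $*$ every block of size two is $\be_+$, and a block of size one is empty or full, whichever makes its state admissible. This defines $\xi$. It satisfies the hypothesis of Proposition \ref{diag}.

\medskip
\emph{The diagonal entry factors.} Let $\omega_u$ be $1$ plus the number of blocks $b$ of the first factor with $u\in F_b$. Put $\omega_*=-1$ if the first factor has a block of size one which is empty in layer $*$, and $\omega_*=1$ otherwise. The \emph{height} of a state is the sum over all layers of $\omega$ times the exterior degree. The operator $\bJ_{b,b'}$ preserves the sum of the heights of $b$ and $b'$.

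For a block $b$ of the first factor, its state in $\xi$ is the only admissible state of maximal height. If $b$ has size one, this is because it is full exactly where $\omega>0$. If $b$ has size two, an admissible state has degree one in at least $k_b$ layers, so it is empty or full in at most $\ell-k_b$ layers. The sets $F_b$ are nested, and therefore the $\ell-k_b$ layers in $F_b$ carry positive values of $\omega$ strictly larger than all other $|\omega|$. So the height is maximal exactly when $b$ is full on $F_b$ and has degree one elsewhere. Admissibility then forces $\be_+$ in these other layers.

The diagonal entry of $\bJ$ is a sum over chains of admissible monomials leading from $\xi$ to $\xi$. Take a chain with nonzero contribution, and let $b'$ be the first block of the second factor. Each block $b$ which it meets is still in its state of maximal height, so the height of $b'$ cannot decrease at any of these meetings. After its last meeting $b'$ is never changed again, so it must then be in its original state. Hence its height is constant. It follows that every $b$ keeps its state, and so $b'$ keeps its degree in every layer. By admissibility $b'$ keeps its state. We repeat the argument with the following blocks of the second factor. The chain is constant, and the diagonal entry of $\bJ$ is the product of those of the $\bJ_{b,b'}$.

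\medskip
\emph{The value of the factors.} Fix $b,b'$ and put
$$
s=x_b^+-x_{b'}^-,\qquad h=\ell-\max(k_b,k_{b'}),\qquad\delta=\min(k_b,k_{b'})-1 .
$$
The intervals $\cN_{ij}$ which belong to this pair of blocks are $[s,s+h]$ and, if both blocks have size two, also $[s-\delta,s-\delta+h]$. The layers counted by $o$ are the half integers in
$$
(x_b^+,\ x_b^-+\ell')\cap(x_{b'}^++q-\ell',\ x_{b'}^-+q).
$$
If both blocks have size two, the layers counted by $\nu$ are $*$ and the half integers of $(x_b^-,x_b^+)$ which lie in $(x_{b'}^-+q,x_{b'}^++q)$ or in its translate by $-\ell'$. No other translates contribute, because of (N) and $0\le q\le\ell'$. With the notation $[a]_m=\max(0,\min(a,m))$ this gives
$$
o=[q-s]_h,\qquad\nu-1=[s-q]_\delta+[q-s-h+\delta]_\delta .
$$
So $s+o$ is the point of $[s,s+h]$ nearest to $q$. The expression for $s+o+1-\nu$, viewed as a function of a real variable $q$, equals $s-\delta$ for $q\ll0$. Its derivative is
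$$
1_{[s,s+h]}+1_{[s-\delta,s]}-1_{[s+h-\delta,s+h]}=1_{[s-\delta,s-\delta+h]}
$$
almost everywhere. So it is the point of $[s-\delta,s-\delta+h]$ nearest to $q$. Proposition \ref{diag} now gives (\ref{entry}).

\medskip
\emph{The lower bound.} The function $f_{\xi,\xi}$ lies in $\fI^{\le\ell}\otimes R[\bi]$. Suppose that $aT_0(\fI^{\le\ell})\subset\fI'$. Then $a\pi^{-d_U/2}Jf_{\xi,\xi}$, taken at $z=0$, lies in $A_{R[\bi]}$. We take its component with the weights of $\xi$ and evaluate at the identity. By (\ref{entry}) the result is $a/\prod q_{ij}$ times a power of $2$. It lies in $R[\bi]\cap\Q=R$. Together with the upper bound this shows that $D_\ell$ exists and satisfies (\ref{bounds}). For $N=3$ the set $S$ has one element, and $q_{ij}$ runs through all of $\cN_{ij}$. This proves i).

\medskip
\emph{The remaining assertions.} The lower ends of the $\cN_{ij}$ are at most $k-2$, and the upper ends lie between $\ell-k+1$ and $\ell-2$. Let $\ell\ge k^2$ and let $p$ be an odd prime.

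For ii) let $q$ be the largest power of $p$ not exceeding $\ell-2$. If $q=1$ there is nothing to prove. Otherwise $q^2\ge pq>\ell-2$, so $q\ge k$. If $q=p$, each $\cN_{ij}$ either contains $q$ or ends below $p$. If $q\neq p$, our assumption says that every $\cN_{ij}$ contains $q$. In both cases
$$
v_p(q_{ij})=v_p(\lcm\cN_{ij})=v_p(L(\max\cN_{ij}))
$$
for all $(i,j)\in S$, and ii) follows from (\ref{bounds}).

For iii) let $q$ be the largest power of $p$ not exceeding $\ell-k+1$. If $q>1$, then $q^2>(k-1)^2$, so $q$ lies in every $\cN_{ij}$. Now apply (\ref{bounds}).

In iv) the scalar (\ref{inverse}) is a unit at $p$. So $T_0$ is an isomorphism over $\Z_{(p)}$ exactly when both $T_0$ and $T_0'$ are integral at $p$ in level $\le\ell$. By (\ref{bounds}), applied to both operators, this happens exactly when all their intervals end below $p$.
\end{proof}

The levels excluded in ii) have density zero. By iii) and the prime number theorem, $\log D_\ell\sim\frac{d_U}2\ell$. For each odd prime $p$ we get
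$$
v_p(D_\ell)=\tfrac{d_U}2\log_p\ell+O(1).
$$
Hence no nonzero multiple of $T_0$ maps $\fI\otimes\Z_{(p)}$ into $\fI'\otimes\Z_{(p)}$.

\subsection{An open question}

Is the upper bound in (\ref{bounds}) attained for every $\ell\ge k$? Our test vectors show this at a prime $p$ whenever a single $q$ makes all the $q_{ij}$ as divisible by $p$ as possible. For $N>3$ such a $q$ need not exist when $\ell<k^2$, or when some of the intervals contain a power $p^r$ with $r\ge2$ and the others end just below it. In these cases we have only the two bounds.

\section{Arbitrary Chevalley schemes}

\subsection{The exponent attached to a root}

Let $p$ be an odd prime and $\eta\in\Z_{(p)}$. Multiplication by $p$ is bijective on $\Z_{(p)}/\Z$. So for $i\ge1$ there is a unique $a_i\in\Z_{(p)}\cap(0,1]$ with $p^ia_i\equiv\eta/2\bmod\Z$, and the sequence $(a_i)$ is periodic. We define
$$
e_p(\eta)=\text{the proportion of the indices $i$ with }a_i>\tfrac12 .
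$$
For an even integer $e_p(\eta)=1$, and for an odd integer $e_p(\eta)=0$. For $\eta=\frac12$ we get $0$ if $p\equiv1\bmod4$ and $\frac12$ if $p\equiv3\bmod 4$.

\begin{prop}\label{val}
Fix $p$, a positive $\eta\in\Z_{(p)}$ and a constant $C$. For $0\le m\le Cp^r$ we have
$$
v_p\Bigl(\frac{c(\eta+2m)}{c(\eta)}\Bigr)\ge-e_p(\eta)\,r+O(1).
$$
If $\eta+2m\in p^r\Z_{(p)}$, the two sides differ by $O(1)$.
\end{prop}

\begin{proof}
The quotient is $\prod_{0\le j<m}(\eta+2j)/(\eta+2j+1)$. For large $i$, the first $j\ge0$ with $p^i\mid\eta+2j$ is $j_i=p^ia_i-\eta/2$. The first $j\ge0$ with $p^i\mid\eta+2j+1$ is
$$
j_i'=j_i+\tfrac{p^i-1}2\ \text{ if }a_i\le\tfrac12,\qquad
j_i'=j_i-\tfrac{p^i+1}2\ \text{ if }a_i>\tfrac12 .
$$
Let $m_i\in[0,p^i)$ be the residue of $m$. Up to $O(1)$ the valuation is the sum, over the large $i$, of $1_{j_i<m_i}-1_{j_i'<m_i}$. This term vanishes for $i>r+O(1)$. It is always $\ge-1$, and it is $\ge0$ if $a_i\le\frac12$. This gives the inequality. If $p^r\mid\eta+2m$, then $m_i=j_i$ for $i\le r$, so the term is $-1$ if $a_i>\frac12$ and $0$ otherwise.
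\end{proof}

\subsection{The order of growth}

Now $G$ is any simply connected Chevalley scheme and $P$ is any proper standard parabolic subgroup. Let $x\in X^*(H)\otimes\Q$. Let $V$ be a nonzero submodule of the principal series of $M(\R)$ with parameter $(x,\eps)$, spanned by functions defined over a number field $F\subset\C$. We choose $\eps$ in its class modulo $2$ so that it is dominant and $y=x+\eps$ is strictly dominant. With $\beta$ running over the roots of $U_P$ we put
$$
\Omega(z)=\prod_\beta c\bigl((y+z\gamma)_\beta\bigr),\qquad T(z)=\Omega(z)\sum_jT_{[j]}z^j .
$$
The second formula is the Laurent expansion at $z=0$ of the operator on $\Ind_P^GV$. The function $\Omega$ is holomorphic and nonzero at $0$. If $T(z)$ is holomorphic there, then $T(0)=\Omega(0)T_{[0]}$.

Let $p$ be an odd prime which does not divide the denominator of $x$. Let $\cO\subset F$ be the valuation ring of a prime above $p$, and let $\fI=\Ind_P^GV\cap A_\cO$. We put
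$$
e=\sum_\beta e_p(y_\beta),\qquad
\delta_j(\ell)=\inf\{m\in\Z\mid p^mT_{[j]}(\fI^{\le\ell})\subset A_\cO\}.
$$

\begin{satz}\label{general}
The operators $T_{[j]}$ are defined over $F$. For fixed $j$ and $\ell\to\infty$ we have $\delta_j(\ell)\le(e+j)\log_p\ell+O(1)$. For $j=0$ this is sharp:
$$
\delta_0(\ell)=e\log_p\ell+O(1).
$$
\end{satz}

\begin{proof}
\emph{The upper bound.} We choose $r=\log_p\ell+O(1)$ so large that all nonzero numbers $x_\beta+j$ with $0\le j\le\ell+\eps_\beta$ have valuation $\le r$. We substitute $z=p^rt$. By Proposition \ref{rankone}, the factor of (\ref{factor}) belonging to $\beta$, divided by $c((y+z\gamma)_\beta)$, sends an integral function of level $\le\ell$ to a combination of such functions with the coefficients
$$
\frac{c((y+z\gamma)_\beta+2m)}{c((y+z\gamma)_\beta)}\in\Q(z),\qquad-\eps_\beta\le2m\le\ell-\eps_\beta .
$$
Each coefficient is a quotient of products of linear factors. A linear factor which does not vanish at $z=0$ is its value at $0$ times a unit of $\Z_{(p)}[[t]]$. For $m\ge0$ no factor vanishes, and we apply Proposition \ref{val}. For the finitely many $m<0$ at most one factor of the denominator vanishes at $z=0$. This can happen only if $y_\beta$ is an even integer, and then $e_p(y_\beta)=1$.

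In all cases the coefficient is a Laurent series in $t$ whose terms have valuation $\ge-e_p(y_\beta)r+O(1)$. We compose the $d_U$ factors. For $f\in\fI^{\le\ell}$ it follows that all coefficients of $\sum_jp^{rj}T_{[j]}(f)t^j$ lie in $p^{-m}A_\cO$ with $m=er+O(1)$. This proves the first two assertions.

\medskip
\emph{Invariant functions.} Write the Iwasawa decomposition as $g=u\,\ba(g)\bk(g)$. We shall construct elements of $\fI$ whose value at $\bk(\bar u)$, for $\bar u\in\bar U_P(\R)$, is a power of $\ba(\bar u)$. On such elements the intertwining integral is explicit. We use that $\fI$ is a module over the ring $A^0\subset A$ of left $K^M$-invariant functions.

For a dominant weight $\lambda$ let $\Delta_\lambda$ be the regular function on $G/\Z$ with $\Delta_\lambda(uh\bar u)=\lambda(h)^{-1}$ on $UH\bar U$. It is the diagonal matrix coefficient of a lowest weight vector. We have
$$
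\Delta_\lambda(\bk(\bar u))=\ba(\bar u)^\lambda,\qquad
\Delta_\lambda(\bar u\,\Theta(\bar u)^{-1})=\ba(\bar u)^{-2\lambda}.
$$
In particular $\ba^{-2\lambda}$ is a polynomial over $\Z$ on $\bar U_P$.

The open subscheme $\Delta_\gamma\ne0$ is $P\bar U_P$. So a polynomial $\phi$ on $\bar U_P$, extended to a left $P$-invariant function on this subscheme, becomes regular on $G$ after multiplication by $\Delta_\gamma^{2\nu}$, for all large $\nu$. The restriction of this product to $K$ is left $K^M$-invariant, it is defined over the same ring as $\phi$, and its value at $\bk(\bar u)$ is $\ba(\bar u)^{2\nu\gamma}\phi(\bar u)$. We denote it by $[\phi]_\nu$.

For a simple root $\alpha$ we define $h_\alpha\in A^0$ and a weight $\lambda_\alpha$ by
\begin{align*}
h_\alpha&=\Delta_{\gamma_\alpha}^2,&\lambda_\alpha&=\gamma_\alpha&&\text{if $\alpha$ is not a root of $M$,}\\
h_\alpha&=[\ba^{-2\gamma_\alpha}]_\nu,&\lambda_\alpha&=\nu\gamma-\gamma_\alpha&&\text{if $\alpha$ is a root of $M$.}
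\end{align*}
Then $h_\alpha(\bk(\bar u))=\ba(\bar u)^{2\lambda_\alpha}$. The $\lambda_\alpha$ form a $\Z$-basis of $X^*(H)$. For large $\nu$ we have $(\lambda_\alpha)_\beta\ge0$ for all roots $\beta$ of $U_P$.

\medskip
\emph{A first element.} Let $Y\subset\bar U_P$ be the affine open subset over $\Q$ on which the polynomial $\ba^{-2\rho}$ does not vanish. On $Y$ the element $\bar u\,\Theta(\bar u)^{-1}$ lies in $UH\bar U$, and it is fixed by $g\mapsto\Theta(g)^{-1}$. So it equals $uh\Theta(u)^{-1}$ with morphisms $u:Y\to U$ and $h:Y\to H$. The pairs $(\bar u,a)$ with $a\in H$ and $a^2=h$ form an $H[2]$-torsor over $Y$. The formula $a^{-1}u^{-1}\bar u$ defines an equivariant morphism from this torsor to $\KK$, which extends $\bk$.

For $f\in\fI$ the function $f\Delta_\eps$ is left $H[2]$-invariant. Therefore
$$
\phi_f(\bar u)=f(\bk(\bar u))\,\ba(\bar u)^\eps
$$
is a regular function on $Y$, defined over $F$. The module $\Ind_P^GV$ is nonzero and stable under right translation, so its elements have no common zero on $\KK(\C)$. Hence the $\phi_f$ have no common zero on $Y(\C)$. By the Nullstellensatz there are $f_i\in\fI$, polynomials $\phi_i$ over $F$ and an integer $\mu$ with $\sum\phi_i\phi_{f_i}=\ba^{-2\mu\rho}$. The element $f^0=\sum[\phi_i]_\nu f_i\in\fI\otimes F$ then satisfies
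$$
f^0(\bk(\bar u))=\ba(\bar u)^{\lambda_0},\qquad\lambda_0=2\nu\gamma-2\mu\rho-\eps .
$$
We fix $\nu$ so large that also $(\lambda_0)_\beta\ge\eps_\beta$ for all roots $\beta$ of $U_P$.

\medskip
\emph{The lower bound.} Given $r$, we can choose integers $0\le m_\alpha<p^r$ such that
$$
y'=x+\lambda_0+2\sum_\alpha m_\alpha\lambda_\alpha\in p^rX^*(H)\otimes\Z_{(p)} .
$$
The function $f=f^0\prod h_\alpha^{m_\alpha}$ has level $O(p^r)$. It lies in $\fI$ after multiplication by a power of $p$ independent of $r$. We have
$$
T(z)f(\dot w^{-1})=\int_{\bar U_P(\R)}\ba(\bar u)^{y'+z\gamma+\rho}d\bar u=\prod_\beta c\bigl((y'+z\gamma)_\beta\bigr).
$$
The second equality is the formula of Gindikin and Karpelevich; it is (\ref{factor}) for the constant function and the parameter $y'$. Hence
$$
T_{[0]}f(\dot w^{-1})=\prod_\beta\frac{c(y'_\beta)}{c(y_\beta)} .
$$
Here $y'_\beta=y_\beta+2m_\beta$ with integers $0\le m_\beta=O(p^r)$, and $p^r$ divides $y'_\beta$. By Proposition \ref{val} the product has valuation $-er+O(1)$. Since $\dot w\in\KK(R)$, we get $\delta_0(Cp^r)\ge er+O(1)$ for a constant $C$. The function $\delta_0$ is nondecreasing, and the theorem follows.
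\end{proof}

The exponent $e$ does not depend on the submodule $V$, and the denominators of $T_{[0]}$ are bounded at $p$ if and only if $e=0$. If $x$ is integral, let $a$ be the number of roots $\beta$ of $U_P$ with $y_\beta$ odd. Then $\Omega(0)\in\pi^a\Q^\times$, and for every odd $p$
$$
a+e=d_U .
$$
In the situation of Harder's theorem both $a$ and $e$ equal $d_U/2$.

\end{document}
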